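\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Bl}{\operatorname{Bl}}
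\newcommand{\Num}{\operatorname{Num}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rto}{\dashrightarrow}

\title[Birational maps of regular del Pezzo surfaces]{Birational maps of regular del Pezzo surfaces of degree at most~$4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shramov and Trepalin proved that birational smooth del Pezzo surfaces of degree~$4$ and Picard rank~$1$ are isomorphic, and asked whether this holds for regular surfaces. We prove that it does, over every field, without assuming geometric integrality, and equivariantly with respect to an arbitrary group. Moreover, we assign an isomorphism to every birational map in a way compatible with composition. Thus the automorphism group of such a surface is a retract of its birational automorphism group.
\end{abstract}

\maketitle
\tableofcontents

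\section{Introduction}

By a \emph{surface} over a field $\KK$ we mean a regular integral projective scheme $Z$ of dimension~$2$ with $H^0(Z,\cO_Z)=\KK$. It is a \emph{del Pezzo surface of degree~$d$} if $-K_Z$ is ample and $K_Z^2=d$. Over an imperfect field such a surface need not be smooth, or geometrically normal, or even geometrically reduced. Non-smooth del Pezzo surfaces appear as generic fibers of Mori fibrations in positive characteristic.

Over a perfect field, birational del Pezzo surfaces of Picard rank~$1$ and degree at most~$3$ are isomorphic. This goes back to B.\,Segre and Yu.\,I.\,Manin, see \cite{Man,Isk96}. Degree~$4$ is harder. The blow up of a $\KK$-point is a conic bundle, and after any of its elementary transformations one can contract a line and get a quartic del Pezzo surface again. It was shown only recently that nothing new is obtained in this way.

\begin{theorem}[{\cite[Theorem~1.2]{ST}}]\label{theorem:ST}
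If two smooth del Pezzo surfaces of degree~$4$ are birational and one of them has Picard rank~$1$, then they are isomorphic.
\end{theorem}

The proof in \cite{ST} rests on the biregular classification due to A.\,N.\,Skorobogatov~\cite{Sko}. A version for finite groups is sketched in \cite{ST} as well. Over perfect fields there is another approach via derived categories, which also covers group actions~\cite{ESS,Ela}. For geometrically integral regular surfaces the assertion is known if the surface is not geometrically normal \cite[Theorem~4.38]{BFSZ} or has no $\KK$-points \cite[Theorem~1.7]{ST}. The general case of regular surfaces, with or without a group action, is posed as a question in \cite[Remark~1.11]{ST}.

Our first goal is to answer this question. Let $\Gamma$ be any group. A \emph{$\Gamma$-surface} is a surface on which $\Gamma$ acts by automorphisms of the scheme. The action need be neither faithful nor $\KK$-linear; all other maps are over~$\KK$. We write $\Num(Z)$ for the lattice of divisors modulo numerical equivalence, and $\rho^\Gamma(Z)$ for the rank of $\Num(Z)^\Gamma$.

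\begin{theorem}\label{theorem:main}
Let $S$ be a del Pezzo $\Gamma$-surface of degree $d\leqslant4$ over an arbitrary field such that $\rho^\Gamma(S)=1$. Let $T$ be a $\Gamma$-surface equivariantly birational to~$S$. Then there exists an equivariant birational morphism $T\to S$. In particular, if $K_T^2\geqslant d$ or $\rho^\Gamma(T)=1$, then $T$ is equivariantly isomorphic to~$S$.
\end{theorem}

A \emph{$\Gamma$-Mori fiber space} is either a del Pezzo $\Gamma$-surface with $\rho^\Gamma=1$, or a $\Gamma$-surface with $\rho^\Gamma=2$ which has an equivariant fibration over a curve with relatively ample anticanonical class.

\begin{corollary}\label{corollary:Mori}
In the notation of Theorem~\ref{theorem:main}, suppose that $T$ is a $\Gamma$-Mori fiber space. Then, up to an equivariant isomorphism, either $T=S$, or $d=4$ and $T$ is the blow up of $S$ at a $\Gamma$-fixed $\KK$-point.
\end{corollary}

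This contains \cite[Theorem~1.4]{ST} and the rigidity assertions of \cite[Theorems~1.9 and~1.10]{ST}, whose proofs are only sketched there.

Our second goal is to show that the isomorphism in Theorem~\ref{theorem:main} can be chosen functorially.

\begin{theorem}\label{theorem:functor}
Consider del Pezzo $\Gamma$-surfaces of degree at most $4$ with $\rho^\Gamma=1$ over an arbitrary field. To every equivariant birational map $\chi\colon S\rto S'$ between them one can assign an equivariant isomorphism $\psi(\chi)\colon S\to S'$ so that
\begin{itemize}
\item[(i)] $\psi(\chi'\chi)=\psi(\chi')\psi(\chi)$;
\item[(ii)] $\psi(\chi)=\chi$ if $\chi$ is an isomorphism;
\item[(iii)] $\psi(\chi)=\id$ if $\chi$ is a birational Geiser or Bertini involution centered at a $\Gamma$-orbit.
\end{itemize}
\end{theorem}

Taking $S'=S$, we obtain the following statement about the groups of equivariant birational and biregular automorphisms.

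\begin{corollary}\label{corollary:split}
For $S$ as in Theorem~\ref{theorem:main} one has
$$
\Bir^\Gamma(S)=\operatorname{Ker}(\psi)\rtimes\Aut^\Gamma(S).
$$
\end{corollary}

\begin{remark}
For cubic surfaces over perfect fields and trivial $\Gamma$, Corollary~\ref{corollary:split} follows from Manin's generators and relations \cite[Chapter~V]{Man}. In degree~$4$ we have not seen it stated even over perfect fields. The closest results known to us are the presentations of birational automorphism groups in \cite{Isk84,IT}, and a theorem of A.\,Elagin \cite{Ela}, which functorially assigns an isomorphism of smooth quartic del Pezzo surfaces to an equivalence of their Kuznetsov components in characteristic different from~$2$.
\end{remark}

\begin{remark}
The assumptions of Theorem~\ref{theorem:main} are sharp. It fails for $d=5$, since smooth quintic del Pezzo surfaces are rational. It fails for del Pezzo surfaces with Du Val singularities, since over $\mathbb{C}$ they are rational and can have degree~$4$ and Picard rank~$1$. Finally, Picard rank~$1$ cannot be replaced by minimality. Real quartic del Pezzo surfaces with disconnected real locus are minimal and depend on two moduli. Each is birational to a surface $x^2+y^2+\prod_{i=1}^4(t-a_i)=0$, see \cite{Kol97}, and the latter depend on one modulus.
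\end{remark}

A non-smooth quartic need not have $16$ lines or an \'etale discriminant, so the method of \cite{ST} is not available. Instead, we recover the two equations of $S$ directly from the conic bundle, as a quadratic map on a cohomology group. This construction is related to A.\,Kuznetsov's invariance of the cokernel sheaf under hyperbolic reduction~\cite{Kuz}, and to the boundary of a quadratic form in the sense of A.\,Ranicki~\cite{Ran}. Birational maps are untwisted by the classical method of \cite{Man,Isk96}. For trivial $\Gamma$ the Sarkisov program for regular surfaces, including its relations, is developed in~\cite{BFSZ}. We prove the part of it that we need, for arbitrary~$\Gamma$.

\medskip
The paper is organized as follows. In Section~\ref{section:normality} we give a criterion for geometric normality, and in Section~\ref{section:links} we construct the links. Sections~\ref{section:bundles} and~\ref{section:quartic} recover a quartic del Pezzo surface from its conic bundle. Theorem~\ref{theorem:main} and Corollary~\ref{corollary:Mori} are proved in Section~\ref{section:models}, and Theorem~\ref{theorem:functor} in Section~\ref{section:relations}. Appendix~\ref{appendix} contains two identities between involutions.

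Degrees and intersection numbers are taken over $\KK$. An \emph{orbit} is a finite $\Gamma$-orbit of closed points. For a finite set $P$ of closed points, $\deg P$ is the sum of their degrees and $E_P$ is the exceptional divisor of the blow up $\Bl_P$, so that $E_P^2=-\deg P$. Given birational maps between several surfaces, we regard their lattices $\Num$ as sublattices of the direct limit $\cN$ of the lattices of all their blow ups, and we omit pull backs under blow ups from the notation.

We use freely the Riemann--Roch, Hodge index and Nakai--Moishezon theorems, resolution of birational maps by blow ups, and the following two facts, see \cite{Tan2} and \cite[\S\S2--3]{BFSZ}. An integral curve $C$ with $C^2<0$ and $K_Z\cdot C<0$ can be contracted to a regular point of degree $-C^2$. The nef cone of a del Pezzo surface is rational polyhedral, and nef divisors on it are semiample.

\section{Geometric normality}\label{section:normality}

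A surface is geometrically normal if and only if it is smooth outside finitely many points. This property is preserved by blow downs. It is also preserved by blow ups of $\KK$-points, since a regular $\KK$-point is smooth. We need two known results.

\begin{theorem}[{\cite[Theorem~1.1]{Tan1}}]\label{theorem:Tanaka}
Let $Y$ be a surface which is not geometrically normal. Let $\bar Y$ be the normalization of $(Y_{\bar\KK})_{\mathrm{red}}$, and let $\nu\colon\bar Y\to Y$ be the natural morphism. Then $\nu^*K_Y\sim K_{\bar Y}+C$ for a non-zero effective Weil divisor~$C$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.4]{HW}, see also \cite[Theorem~2.15]{BT}}]\label{theorem:HW}
The anticanonical ring embeds a geometrically normal del Pezzo surface of degree $1$, $2$, $3$, or $4$ as a sextic in $\PP(1,1,2,3)$, a quartic in $\PP(1,1,1,2)$, a cubic in $\PP^3$, or an intersection of two quadrics in $\PP^4$, respectively.
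\end{theorem}

The next lemma is the reason why no geometric assumptions appear in our results.

\begin{lemma}\label{lemma:normal}
Let $Y$ be a del Pezzo surface. Suppose that $-K_Y$ is numerically a non-negative combination of integral curves with negative self-intersection and of fibers of morphisms $Y\to\PP^1$ with smooth generic fiber. Then $Y$ is geometrically normal.
\end{lemma}

\begin{proof}
Suppose the contrary, and apply Theorem~\ref{theorem:Tanaka}. We use Mumford's intersection numbers on $\bar Y$. Let $D\subset Y$ be an integral curve with $D^2<0$, and let $e$ be a component of $\nu^{-1}(D)$. Then $\nu^*D\cdot e<0$, so $e^2<0$. Let $\tilde e$ be the proper transform of $e$ on the minimal resolution $\tilde Y$ of $\bar Y$. Then $\tilde e^2<0$, and
$$
K_{\bar Y}\cdot e\geqslant K_{\tilde Y}\cdot\tilde e\geqslant-2-\tilde e^2\geqslant-1.
$$
Since $-\nu^*K_Y$ is an ample Cartier divisor, $\nu^*K_Y\cdot e\leqslant-1$. Hence $C\cdot e\leqslant0$.

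If $e$ is a general geometric fiber of a morphism with smooth generic fiber, then $\bar Y\to Y_{\bar\KK}$ is an isomorphism near $e$, so $C\cdot e=0$. Altogether we get $C\cdot(-\nu^*K_Y)\leqslant0$, which is impossible.
\end{proof}

\begin{construction}\label{construction:GB}
Let $S$ be a del Pezzo surface of degree $d$, and put $h=-K_S$. Let $P\neq\varnothing$ be such that $Y=\Bl_PS$ is a geometrically normal del Pezzo surface of degree $2$ or~$1$. By Theorem~\ref{theorem:HW}, the system $|-K_Y|$ or $|-2K_Y|$ defines a double cover of $\PP^2$ or of a quadric cone. The cover is separable, because the Picard rank of $Y$ is at least~$2$. Its involution $\sigma$ is intrinsic to $Y$, so it commutes with all automorphisms of the scheme~$Y$. Since $D+\sigma^*D$ is proportional to $K_Y$ for every $D\in\Num(Y)$, one has
\begin{equation}\label{eq:involution}
\sigma^*D=\frac{2D\cdot K_Y}{K_Y^2}K_Y-D.
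\end{equation}
The induced birational map of $S$ is the \emph{Geiser involution} $\gamma_P$ or the \emph{Bertini involution} $\beta_P$, respectively. In particular,
\begin{equation}\label{eq:GB}
\gamma_P^*h=(d-1)h-dE_P,\qquad \beta_P^*h=(2d-1)h-2dE_P.
\end{equation}
\end{construction}

\section{Links}\label{section:links}

\begin{definition}
A \emph{model of type $\mathrm{D}$} is a del Pezzo $\Gamma$-surface $S$ of degree $d\leqslant4$ with $\rho^\Gamma(S)=1$; we put $h=-K_S$. A \emph{model of type $\mathrm{C}$} is a del Pezzo surface $X=X_p=\Bl_pS$, where $S$ is a model of type $\mathrm{D}$ of degree~$4$ and $p$ is a fixed $\KK$-point, such that $F=h-2E_p$ is the class of a fiber of a morphism $\phi\colon X\to\PP^1$ whose generic fiber is a conic. In both cases we denote the surface $S$ underlying a model $Z$ by~$S(Z)$.
\end{definition}

By Riemann--Roch, $D^2+K\cdot D$ is even for every divisor $D$ on a surface. Since $d\leqslant4$, this shows that $h$ is primitive. Hence
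$$
\Num(S)^\Gamma=\ZZ h,\qquad \Num(X)^\Gamma=\ZZ K_X\oplus\ZZ F .
$$
The invariant cone of curves of $X$ is spanned by $E_p$ and $F$, so $S(X)$ and $\phi$ are determined by the $\Gamma$-surface~$X$.

\begin{lemma}\label{lemma:two-rays}
Let $S$ be a model of type $\mathrm{D}$, and let $P$ be an orbit of degree $r$ such that $Y=\Bl_PS$ is a del Pezzo surface. If $(d,r)=(4,1)$, then $Y$ is a model of type~$\mathrm{C}$. Otherwise $Y$ is geometrically normal of degree $1$ or~$2$.
\end{lemma}

\begin{proof}
The invariant nef cone of $Y$ is spanned by $h$ and a class $D=h-cE_P$ with rational $c>1$.

Suppose that $D^2>0$. As $D$ is not ample, there are integral curves orthogonal to $D$. They have negative self-intersection, and there are finitely many of them. Their sum $E'$ is invariant. The classes $E_P$ and $E'$ span the dual of the invariant nef cone, which contains $-K_Y$. So $Y$ is geometrically normal by Lemma~\ref{lemma:normal}. If $(d,r)=(4,1)$, then $Y$ is a cubic surface, and the projection from the line $E_P$ shows that $h-2E_P$ is nef. Its square is zero, which contradicts $D^2>0$. Hence $d-r\leqslant2$.

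Suppose that $D^2=0$. Then $d=c^2r$, which forces $(d,r)=(4,1)$ and $c=2$. The semiample class $D$ defines a fibration over a regular curve. This curve is dominated by $E_P\cong\PP^1$, so it is $\PP^1$. The generic fiber is a regular curve with ample anticanonical class, that is, a conic \cite[Lemma~10.6]{Kol13}. Since $-K_Y\cdot D=2$, the class of a fiber is~$D$.
\end{proof}

Let $X=X_p$ be a model of type $\mathrm{C}$, and let $F_x$ be its fiber over a closed point $x\in\PP^1$. We call a non-empty finite invariant set $P\subset X$ of closed points \emph{admissible} if
\begin{equation}\label{eq:admissible}
\sum_{z\in P\cap F_x}\mult_z(F_x)\deg z<2\deg x\quad\text{for all }x.
\end{equation}
This holds if $\Bl_PX$ is a del Pezzo surface, as one sees by intersecting its anticanonical class with the proper transform of~$F_x$.

\begin{lemma}\label{lemma:elementary}
Let $P\subset X$ be an admissible set of degree $r$. The following assertions hold.
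\begin{itemize}
\item[(i)] A fiber $F_x$ meeting $P$ is smooth and contains one point of $P$. This point has the same residue field as~$x$.
\item[(ii)] The surfaces $X$, $S(X)$ and $\Bl_PX$ are geometrically normal.
\item[(iii)] Contracting the proper transforms of these fibers on $\Bl_PX$, one obtains a model $X'$ of type $\mathrm{C}$. The class $h'=-K_{S(X')}$ is
\begin{equation}\label{eq:elementary}
h'=h+2rF-4E_P=(2r+1)h-4rE_p-4E_P.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:admissible}, the set $P\cap F_x$ is a single point $z$, which is rational over the residue field of $x$ and regular on $F_x$. So $\phi$ is smooth at $z$, and its generic fiber is geometrically reduced. A geometrically reduced regular conic is smooth, since otherwise its singular point would be rational. As $-K_X=E_p+F$, Lemma~\ref{lemma:normal} shows that $X$ is geometrically normal. Hence it is a cubic surface, and $\phi$ is the projection from the line~$E_p$.

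The plane conic $F_x$ has a smooth rational point $z$. If it is not smooth, it consists of two distinct lines, only one of which contains $z$. The sum of these lines over the orbit of $z$ is an invariant class which is orthogonal to $F$ and has negative square. This contradicts $\rho^\Gamma(X)=2$, and proves~(i). Assertion~(ii) follows, since each new fiber of $\Bl_PX$ is smooth outside one point.

The proper transforms of the fibers meeting $P$ can be contracted. We get a $\Gamma$-surface $X'$ over $\PP^1$ with $\rho^\Gamma(X')=2$ and $\chi(\cO_{X'})=1$. Write $K=K_{X'}$. Then $-K$ is relatively ample, $K^2=3$, and $K\cdot F=-2$. The lattice $\ZZ K\oplus\ZZ F$ has discriminant $-4$. The classes $K/2$ and $(K+F)/2$ have non-integral squares, and $F/2$ violates the parity condition. So $\Num(X')^\Gamma=\ZZ K\oplus\ZZ F$. In particular, invariant classes have even intersection with~$F$.

The divisor $-K-F$ has square $-1$, Euler characteristic $1$, and vanishing $H^2$. Thus $|-K-F|$ is non-empty. Let $G$ be the horizontal part of its fixed part. The vertical part of the fixed part is invariant, hence numerically a multiple of $F$, and the movable part is nef. As $-K-F$ is not nef, $G\neq0$. Therefore $G\cdot F=2$, the movable part is vertical, and $G\equiv-K-nF$ with $n\geqslant1$.

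The number $G^2=3-4n$ is odd. So $G$ is neither a double section nor a sum of two sections interchanged by $\Gamma$; also, there are no invariant sections. Thus $G$ is integral. The degree of the field $H^0(G,\cO_G)$ divides both $G^2$ and $G\cdot F$, so it equals~$1$. Hence
$$
1\geqslant\chi(\cO_G)=-\tfrac12G\cdot(G+K)=n .
$$
We conclude that $G^2=K\cdot G=-1$, so $G$ contracts to a fixed $\KK$-point of a $\Gamma$-surface $S'$ with $K_{S'}^2=4$ and $\rho^\Gamma(S')=1$. Put $h'=-K_{S'}$; then $F=h'-2G$. For $k\gg0$ the class $-K+kF$ is ample, and so is its push forward $(k+1)h'$. Now $-2K=h'+F$ is ample by the Nakai--Moishezon criterion. Finally, \eqref{eq:elementary} follows from $K=K_X+2E_P-rF$.
\end{proof}

\begin{definition}
A \emph{link} is one of the following maps between models, followed by an equivariant isomorphism:
\begin{itemize}
\item a Geiser or Bertini involution of a model of type $\mathrm{D}$ centered at an orbit;
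\item the \emph{contraction} $X\to S(X)$ of a model of type $\mathrm{C}$, or its inverse, called a \emph{blow up};
\item the \emph{elementary transformation} $X\rto X'$ of Lemma~\ref{lemma:elementary} centered at an admissible orbit.
\end{itemize}
\end{definition}

Links are equivariant, and the inverse of a link is a link.

\section{Quadratic bundles}\label{section:bundles}

Let $B\cong\PP^1$ have generic point $\eta$. We regard the stalk $\cE_x$ of a vector bundle $\cE$ at a closed point $x\in B$ as a lattice in $\cE_\eta$. Fix a line bundle $\cL$, and put $\cE^\dagger=\mathcal{H}om(\cE,\cL)$. A \emph{quadratic bundle} is a vector bundle $\cE$ with a quadratic form $q\colon\cE\to\cL$. We write $b(u,v)=q(u+v)-q(u)-q(v)$, and use the same letter for the map $b\colon\cE\to\cE^\dagger$. A point $x$ is \emph{degenerate} if the quadric $q=0$ over $x$ is not smooth. The characteristic of $\KK$ is arbitrary.

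\begin{construction}\label{construction:V}
A \emph{cocycle} is a pair $(f,\xi)$, where $f\in\cE^\dagger_\eta$ and $\xi=(\xi_x)\in\bigoplus_x\cE_\eta/\cE_x$, such that
$$
f-b(\xi_x)\in\cE^\dagger_x\quad\text{for all }x.
$$
The \emph{coboundary} of $u\in\cE_\eta$ is the cocycle $(b(u),u)$. Let $\bV(\cE)$ be the $\KK$-vector space of cocycles modulo coboundaries. It is the first hypercohomology group of the complex $[\cE\to\cE^\dagger]$ placed in degrees $0$ and $1$, computed from the resolutions by rational sections and principal parts.

The \emph{local value} of a cocycle at $x$ is
$$
Q_x(f,\xi)=f(\xi_x)-q(\xi_x)\in\cL_\eta/\cL_x.
$$
It is well defined: adding $e\in\cE_x$ to a representative of $\xi_x$ changes it by $(f-b(\xi_x))(e)-q(e)\in\cL_x$. Furthermore,
\begin{equation}\label{eq:coboundary}
Q_x(f+b(u),\xi+u)=Q_x(f,\xi)+f(u)+q(u).
\end{equation}
Therefore the local values define a quadratic map
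$$
Q\colon\bV(\cE)\to H^1(B,\cL)=\Big(\bigoplus_x\cL_\eta/\cL_x\Big)\Big/\cL_\eta .
$$
\end{construction}

We now describe two operations which do not change $(\bV(\cE),Q)$.

\begin{lemma}\label{lemma:reduction}
Let $\cV$ be a quadratic bundle. Let $\cI\subset\cV$ be a line subbundle such that $q|_\cI=0$ and $b\colon\cV\to\cI^\dagger$ is surjective, and put $\cE=\cI^\perp/\cI$. Every class in $\bV(\cV)$ is represented by a cocycle with $f|_\cI=0$ and all $\xi_x\in\cI^\perp_\eta$. Such a cocycle induces a cocycle of $\cE$ with the same local values, and this defines an isomorphism $\bV(\cV)\cong\bV(\cE)$ preserving~$Q$.
\end{lemma}

\begin{proof}
Consider the morphisms of complexes
$$
[\cV\to\cV^\dagger]\longleftarrow[\cI^\perp\to(\cV/\cI)^\dagger]\longrightarrow[\cE\to\cE^\dagger].
$$
The left one is injective with cokernel $[\cV/\cI^\perp\to\cI^\dagger]$. The right one is surjective with kernel $[\cI\to(\cV/\cI^\perp)^\dagger]$. These two complexes are acyclic, so both morphisms are quasi-isomorphisms. Both preserve the expression $f(\xi_x)-q(\xi_x)$.
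\end{proof}

Let $\cE$ and $\cE'$ be quadratic bundles with values in $\cL$ and with the same generic fiber $(\cE_\eta,q)$. Suppose that they have the same finite set $\Delta$ of degenerate points, and that $\cE_x=\cE'_x$ for $x\in\Delta$. We say that a cocycle $(f,\xi)$ of $\cE$ \emph{matches} a cocycle $(f',\xi')$ of $\cE'$ if
$$
f=f',\qquad \xi_x=\xi'_x\ \text{ for }x\in\Delta,\qquad Q_x(f,\xi)=Q_x(f',\xi')\ \text{ for all }x .
$$

\begin{lemma}\label{lemma:matching}
Matching is a linear bijection between the cocycles of $\cE$ and those of $\cE'$. It induces an isomorphism $\bV(\cE)\cong\bV(\cE')$ preserving $Q$. For three such bundles these isomorphisms are compatible with composition.
\end{lemma}

\begin{proof}
Let $x\notin\Delta$, and let $\varphi\in\cE_x^\dagger$. We claim that for $\delta\in\cE_\eta$
\begin{equation}\label{eq:maximal}
b(\delta)\in\cE^\dagger_x\ \text{ and }\ \varphi(\delta)-q(\delta)\in\cL_x\quad\Longrightarrow\quad\delta\in\cE_x .
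\end{equation}
Otherwise $\delta=\pi^{-n}e$, where $\pi$ is a uniformizer, $n\geqslant1$, and $e\in\cE_x\setminus\pi\cE_x$. Then $b(e)$ and $q(e)$ are divisible by $\pi^n$. So $e$ gives a singular point of the quadric over $x$, a contradiction.

Suppose that $(f,\xi)$ and $(f,\xi+\delta)$ are cocycles of the same bundle with the same local value at $x\notin\Delta$. Then \eqref{eq:maximal} with $\varphi=f-b(\xi_x)$ gives $\delta_x=0$. Thus a cocycle has at most one match.

To construct it, put $N_x=\cE_x\cap\cE'_x$. By \eqref{eq:maximal} with $\varphi=0$, applied to both bundles, the pairing of modules of finite length
$$
b\colon\cE_x/N_x\times\cE'_x/N_x\to\cL_\eta/\cL_x
$$
has trivial left and right kernels. So it is perfect. For a cocycle $(f,\xi)$ of $\cE$, the form $f-b(\xi_x)$ defines a homomorphism $\cE'_x/N_x\to\cL_\eta/\cL_x$, which is therefore given by a unique element of $\cE_x/N_x$. In other words, $\xi_x$ has a unique lift $\tilde\xi_x\in\cE_\eta/N_x$ such that $f-b(\tilde\xi_x)$ is integral on both $\cE_x$ and $\cE'_x$. The images of these lifts in $\cE_\eta/\cE'_x$ form a cocycle of $\cE'$. It matches $(f,\xi)$ and depends linearly on it.

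By symmetry, matching is a bijection. The two coboundaries of a vector $u$ match each other, and matching is clearly transitive.
\end{proof}

\section{Recovering the quartic}\label{section:quartic}

Let $S$ be a geometrically normal del Pezzo surface of degree $4$, and let $V=H^0(S,\omega_S^{-1})^*$. Then $S\subset\PP(V)$ is the base locus of a pencil of quadrics $B\cong\PP^1$. Twisting the tautological form $V\otimes\cO_B\to\cO_B(1)$, we get a quadratic bundle
$$
q\colon\cV=V\otimes\omega_B\longrightarrow\cL=\cO_B(1)\otimes\omega_B^{2}\cong\cO_B(-3).
$$

\begin{lemma}\label{lemma:pencil}
There is a canonical isomorphism $\bV(\cV)\cong V$, under which $S$ is the subscheme $Q=0$.
\end{lemma}

\begin{proof}
The bundle $\cV^\dagger\cong\cO_B(-1)^{\oplus5}$ has no cohomology, so $\bV(\cV)=H^1(B,\cV)=V$. Choose a coordinate $t$ on $B$ and identifications $\cV=V\otimes\cO(-2\infty)$ and $\cL=\cO(-3\infty)$ such that $q=q_0+tq_1$. Write $b=b_0+tb_1$. A vector $v$ is represented by the cocycle with $f=b_0(v)/t$, $\xi_0=v/t$, and $\xi_x=0$ for $x\neq0$. Its local values vanish for $x\neq0$, and
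$$
Q_0(f,\xi)=q_0(v)t^{-2}-q_1(v)t^{-1}.
$$
The principal parts $t^{-2}$ and $t^{-1}$ at $0$ form a basis of $H^1(B,\cL)$.
\end{proof}

Let $p\in S(\KK)$ be such that $X_p=\Bl_pS$ is a del Pezzo surface. Write $q_i=y_0l_i+r_i$, where $p=(1:0:0:0:0)$ and the forms $l_i$, $r_i$ do not involve $y_0$. The linear forms $l_0$ and $l_1$ are independent, since $S$ is smooth at $p$. Thus Lemma~\ref{lemma:reduction} applies to the line subbundle $\cI\subset\cV$ defined by $p$. Put $\cE_p=\cI^\perp/\cI$. By Lemmas~\ref{lemma:reduction} and~\ref{lemma:pencil}, we have canonically
\begin{equation}\label{eq:recover}
S=\{Q=0\}\subset\PP(\bV(\cE_p)).
\end{equation}

On the other hand, $X_p$ is the cubic $l_0r_1=l_1r_0$, and the fibers of the projection from the line $E_p$ are the conics
$$
l_0+tl_1=r_0+tr_1=0.
$$
The four forms $l_i$, $r_i$ have no common zero, because no line on $S_{\bar\KK}$ passes through $p$. So $X_p\to B$ is the conic bundle $\{q=0\}\subset\PP(\cE_p)$.

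We consider only those $X_p$ whose generic fiber is smooth. A \emph{transformation} between two such conic bundles is a birational map which covers an isomorphism of the bases and is an isomorphism near all non-smooth fibers of both bundles.

\begin{proposition}\label{proposition:psi}
Every transformation $\theta\colon\Bl_pS\rto\Bl_{p'}S'$ canonically defines an isomorphism $\psi(\theta)\colon S\to S'$. This assignment is compatible with composition, and if $\theta$ comes from an isomorphism $S\to S'$, then $\psi(\theta)$ is this isomorphism. If $\Gamma$ acts on $(S,p)$ and $(S',p')$, and $\theta$ is equivariant, then so is $\psi(\theta)$.
\end{proposition}

\begin{proof}
Identify the bases by means of $\theta$. Let $q\colon\cE\to\cL$ and $q'\colon\cE'\to\cL'$ be the two quadratic bundles of rank $3$, and let $\Delta$ be their common set of degenerate points. A plane conic over a field or a local ring is embedded by its anticanonical system. So $\theta$ is induced by isomorphisms $g\colon\cE_\eta\to\cE'_\eta$ and $c\colon\cL_\eta\to\cL'_\eta$ such that $q'\circ g=c\circ q$. They are unique up to replacing $(g,c)$ by $(ag,a^2c)$ with $a\in\KK(B)^*$.

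We claim that $c$ has even order at every point $x$. If $x\in\Delta$, then $\theta$ is an isomorphism over the local ring of $x$. Thus $g(\cE_x)=\pi^n\cE'_x$ for some $n$. Since $q$ and $q'$ are non-zero modulo $\pi$, the order of $c$ is $2n$. If $x\notin\Delta$, then the half-discriminants of $q$ and $q'$ in local bases are units, and they satisfy
$$
\det(g)^2\operatorname{disc}(q')=c^3\operatorname{disc}(q).
$$
This proves the claim.

Since $\deg\cL=\deg\cL'$, the divisor of $c$ is twice a divisor of degree $0$, and the latter is principal. So we may assume that $c$ is an isomorphism $\cL\to\cL'$. Then $g(\cE_x)=\cE'_x$ for $x\in\Delta$, and Lemma~\ref{lemma:matching} gives isomorphisms
$$
\bV(\cE)\cong\bV(g\cE)\cong\bV(\cE')
$$
compatible with the quadratic maps. The only remaining freedom is $a\in\KK^*$, which multiplies the composition by $a$. By \eqref{eq:recover}, we obtain a well defined isomorphism $\psi(\theta)\colon S\to S'$.

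Compatibility with composition follows from Lemma~\ref{lemma:matching}. All steps of the construction commute with isomorphisms of pointed schemes $(S,p)$, whether $\KK$-linear or not. This gives the remaining assertions.
\end{proof}

The next two computations are needed only for Theorem~\ref{theorem:functor}.

\begin{lemma}\label{lemma:reflection}
Let $w$ be a rational section of $\cE=\cE_p$ such that $w\in\cE_x$ and $q(w)$ generates $\cL_x$ for all degenerate $x$. Let $j\colon X_p\rto X_p$ be the transformation given by the reflection
$$
s(v)=v-\frac{b(v,w)}{q(w)}\,w .
$$
Then $\psi(j)=\id$.
\end{lemma}

\begin{proof}
The isometry $s$ preserves $\cE_x$ for degenerate $x$. It takes a cocycle $(f,\xi)$ of $\cE$ to the cocycle $(f\circ s,s\xi)$ of $s\cE$, which has the same local values. Put $u=f(w)w/q(w)$. Then $f\circ s=f-b(u)$ and $f(u)=q(u)$. For degenerate $x$ we have
$$
s(\xi_x)-(\xi_x-u)=\frac{(f-b(\xi_x))(w)}{q(w)}\,w\in\cE_x .
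$$
Together with \eqref{eq:coboundary}, this shows that $(f\circ s,s\xi)$ matches the cocycle $(f-b(u),\xi-u)$ of $\cE$. The latter differs from $(f,\xi)$ by a coboundary.
\end{proof}

\begin{lemma}\label{lemma:Geiser}
Let $p\neq p'$ be $\KK$-points such that $\Bl_{p,p'}S$ is a del Pezzo surface. Then the Geiser involution $\gamma=\gamma_{p,p'}$ is a transformation $X_p\rto X_{p'}$, and $\psi(\gamma)=\id$.
\end{lemma}

\begin{proof}
The line through $p$ and $p'$ lies on exactly one quadric $x_0\in B$, so $b(p,p')$ vanishes only at $x_0$. The fiber of $X_p$ over $x_0$ contains the point $p'$. This point lies on no line of the cubic $(X_p)_{\bar\KK}$, so the fiber is smooth. The same holds for~$X_{p'}$.

Over $B\setminus\{x_0\}$, the bundle $\cV$ is the orthogonal sum of the hyperbolic plane spanned by $p$ and $p'$ and a bundle $\cW$. The latter projects isometrically onto both $\cE_p$ and $\cE_{p'}$. This gives a transformation $X_p\rto X_{p'}$. As a birational map of $S$, it preserves the fibers of the projection from the line through $p$ and $p'$. It is not the identity, since it takes $h-2E_p$ to $h-2E_{p'}$. Hence it is~$\gamma$.

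Adding a coboundary, we can represent any class in $\bV(\cV)$ by a cocycle $(f,\xi)$ such that $f$ vanishes on $p$ and $p'$. For $x\neq x_0$ the element $\xi_x$ then has a representative in $\cW_\eta$. So the cocycles of $\cE_p$ and $\cE_{p'}$ provided by Lemma~\ref{lemma:reduction} have the same $f$ and the same $\xi_x$ for $x\neq x_0$. The local values of both are those of $(f,\xi)$. Thus they match, which means that $\psi(\gamma)=\id$.
\end{proof}

\section{Birational models}\label{section:models}

To each link $\lambda\colon Z\rto Z'$ we assign an equivariant isomorphism $\psi(\lambda)\colon S(Z)\to S(Z')$. For an elementary transformation we use Proposition~\ref{proposition:psi}, which applies by Lemma~\ref{lemma:elementary}. For a Geiser or Bertini involution, a contraction, or a blow up, we take the identity. If a link is followed by an isomorphism of models, we compose with the induced isomorphism of the underlying surfaces. Note that $\psi(\lambda^{-1})=\psi(\lambda)^{-1}$.

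Fix a $\Gamma$-surface $T$ and an ample class $H\in\Num(T)^\Gamma$. A \emph{marked model} is a model $Z$ with an equivariant birational map $\alpha\colon Z\rto T$. A link carries the marking along. The push forward $H_Y$ of $H$ to any surface $Y$ birational to $T$ is nef, and $H_Y^2>0$. Write
$$
H_Z=-\mu K_Z+aF,
$$
where $a=0$ for type $\mathrm{D}$. Here $\mu>0$ and $a$ are integers, and for type $\mathrm{C}$ one has $\mu+2a=H\cdot E_p\geqslant0$. We call $(\mu,a)$ the \emph{complexity}. The lexicographic order on complexities is thus a well-ordering.

The \emph{multiplicity} of $H$ at a closed point $z$ is the non-negative integer $H\cdot E_z/\deg z$. It is constant under the action of $\Gamma$ and vanishes for almost all $z$. An orbit is \emph{maximal} if its multiplicity exceeds $\mu$. Consider a link whose center has degree $r$ and multiplicity $m$. By \eqref{eq:GB} and \eqref{eq:elementary}, the new complexity is
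\begin{equation}\label{eq:table}
\begin{array}{ll}
(\mu-r(m-\mu),\ 0)&\text{for a Geiser involution},\\
(\mu-2r(m-\mu),\ 0)&\text{for a Bertini involution},\\
(2\mu-m,\ m-\mu)&\text{for a blow up},\\
(\mu,\ a-r(m-\mu))&\text{for an elementary transformation}.
\end{array}
\end{equation}
For a contraction it is $(\mu+a,0)$. We call a link \emph{descending} if it lowers the complexity. These are the links centered at maximal orbits and the contractions with $a<0$.

\begin{lemma}\label{lemma:maximal}
On a marked model of type $\mathrm{D}$, the blow up of one or two maximal orbits is a del Pezzo surface. On a marked model of type $\mathrm{C}$, any union of maximal orbits is admissible. In particular, every maximal orbit is the center of a link.
\end{lemma}

\begin{proof}
For type $\mathrm{D}$, let $Y$ be the blow up of maximal orbits $P_i$ with multiplicities $m_i$. The classes $h-\sum t_iE_{P_i}$ with $t_i\in\{0,m_i/\mu\}$ are push forwards of $H/\mu$, so they are nef. As $m_i/\mu>1$, the class $-K_Y$ is a convex combination of them in which $h$ has positive coefficient. So $K_Y^2>0$, and $-K_Y$ is positive on all non-exceptional curves. It is positive on the exceptional curves as well.

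For type $\mathrm{C}$, one has $H\cdot F_x=2\mu\deg x$. Intersecting $H$ with the proper transform of $F_x$, we get \eqref{eq:admissible}. The last assertion follows from Lemmas~\ref{lemma:two-rays} and~\ref{lemma:elementary}.
\end{proof}

The next lemma is a form of the Noether--Fano inequality.

\begin{lemma}\label{lemma:NF}
If a marked model $(Z,\alpha)$ has no descending links, then $\alpha^{-1}$ is a morphism.
\end{lemma}

\begin{proof}
We have $a\geqslant0$, and all multiplicities on $Z$ are at most $\mu$. The same bound holds at infinitely near points. Indeed, for $z'\in E_z$ one has $H\cdot(E_z-E_{z'})\geqslant0$ and $\deg z'\geqslant\deg z$.

Let $f\colon W\to Z$ and $g\colon W\to T$ resolve $\alpha$. Then
$$
\frac a\mu F+R\equiv K_W+\frac1\mu H\equiv g^*\Big(K_T+\frac1\mu H\Big)+R',
$$
where $R$ is effective and $f$-exceptional, while $R'$ is effective and its support is the whole exceptional locus of $g$. The divisor $R-R'$ is non-positive on all $g$-exceptional curves, and $g_*(R-R')$ is effective. By the negativity lemma $R\geqslant R'$. So $f$ contracts every curve contracted by $g$, and hence factors through~$g$.
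\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The push forward of $-K_S$ to $T$ is an invariant class with positive square. By the Hodge index theorem, $\Gamma$ acts on $\Num(T)$ through a finite group. So an invariant ample class $H$ exists. Apply descending links, starting from $S$, as long as possible. We arrive at a model $Z$ with an equivariant birational morphism $T\to Z$ by Lemma~\ref{lemma:NF}. The isomorphisms $\psi(\lambda)$ of these links identify $S(Z)$ with $S$ equivariantly. The composition $T\to Z\to S(Z)\cong S$ is the required morphism. It is a sequence of blow ups of orbits, each of which lowers $K^2$ and raises $\rho^\Gamma$ by one. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Mori}]
We may assume that $\rho^\Gamma(T)=2$. Then $T\cong\Bl_PS$ for an orbit $P$ of some degree $r$. The class of a fiber is proportional to $h-cE_P$ with rational $c>0$. It has square zero and positive anticanonical degree, so $d=c^2r>cr$. Hence $c>1$ and $(d,r)=(4,1)$.
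\end{proof}

\section{Relations}\label{section:relations}

In this section $T$ is a model of type $\mathrm{D}$ of degree $d$, and $H=-K_T$. By Lemma~\ref{lemma:NF}, the marking of a model without descending links is an isomorphism. So every marking is a composition of links and an isomorphism.

\begin{lemma}\label{lemma:no-ties}
For every link between marked models, either the link or its inverse is descending.
\end{lemma}

\begin{proof}
There are no links for $d=1$, so let $d\geqslant2$. By \eqref{eq:GB} and \eqref{eq:elementary}, links preserve the class $h$ up to sign modulo $d\cN$. So $H\equiv\pm h\pmod{d\cN}$ for every marked model. It follows that all multiplicities of $H$ are divisible by $d$, and that $\mu\equiv\pm1\pmod d$ for type~$\mathrm{D}$. For type $\mathrm{C}$, the third line of \eqref{eq:table} then shows that $\mu\equiv2\pmod4$ and $a$ is odd. Thus $m\neq\mu$ in all cases, and $a\neq0$ for type~$\mathrm{C}$.
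\end{proof}

We call a closed chain of links \emph{trivial} if both the composition of the links and the composition of their isomorphisms $\psi$ are the identity.

\begin{lemma}\label{lemma:cycles}
Let $S$ be a marked model of type $\mathrm{D}$ with complexity $(\mu_0,0)$. Let $p$ be a fixed $\KK$-point of multiplicity $\mu_0+u$, and let $P\not\ni p$ be an orbit of degree $r$ and multiplicity $\mu_0+v$. Suppose that $Y=\Bl_{p,P}S$ is a del Pezzo surface. Then there is a trivial closed chain which starts with the link from $S$ centered at $p$ and ends with the inverse of the link from $S$ centered at $P$. For $d=4$ its second link is the elementary transformation centered at $P$. The values of $\mu-\mu_0$ at its successive models are
$$
\begin{array}{c|l}
(d,r)&\mu-\mu_0\\ \hline
(3,1)&0,\ -u,\ -2u-v,\ -2u-2v,\ -u-2v,\ -v\\
(4,1)&0,\ -u,\ -u,\ -u-v,\ -v,\ -v\\
(4,2)&0,\ -u,\ -u,\ -2u-2v,\ -2u-4v,\ -u-4v,\ -u-4v,\ -2v.
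\end{array}
$$
\end{lemma}

\begin{proof}
Since $K_Y^2>0$, there are no other possibilities for $(d,r)$. The surfaces $S$ and $Y$ are geometrically normal. This follows from Lemma~\ref{lemma:two-rays} applied to $\Bl_pS$ if $d=3$, and from Lemmas~\ref{lemma:two-rays} and~\ref{lemma:elementary} if $d=4$. When $K_Y^2=1$, we use the point $o$, the map $\theta$, and the Bertini involution $\beta=\gamma_P\theta$ from Lemma~\ref{lemma:identities}. In the three cases consider the chains
\begin{gather*}
S\stackrel{\gamma_p}\rto S\stackrel{\gamma_o}\rto S\stackrel{\gamma_P}\rto S,\qquad\quad
S\rto X_p\stackrel{\gamma_{p,P}}\rto X_P\to S,\\
S\rto X_p\stackrel{\theta}\rto X_o\to S\stackrel{\gamma_P}\rto S.
\end{gather*}
Their compositions are the involutions $\beta$, $\gamma_{p,P}$, and $\beta$. Traversing each chain twice, we get a closed chain whose composition is the identity.

We check that for $d=4$ the second map is a link. By \eqref{eq:involution},
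$$
\gamma_{p,P}^*h=3h-4E_p-4E_P,\qquad \theta^*h=\beta^*\gamma_P^*h=5h-8E_p-4E_P .
$$
These are the classes \eqref{eq:elementary} for $r=1$ and $r=2$. So the second map and the elementary transformation centered at $P$ pull back the ample classes $h+F$ of their targets to the same class. Therefore they differ by an isomorphism.

Every link in the three chains has $\psi=\id_S$, either by definition or by Lemmas~\ref{lemma:Geiser} and~\ref{lemma:identities}. So the closed chains are trivial.

If $g$ is the map from $S$ to a model of the chain, then $\mu=H\cdot g^*h/d$ for type $\mathrm{D}$, and $\mu=H\cdot g^*F/2$ for type $\mathrm{C}$. Write $(k;l,n)$ for $kh-lE_p-nE_P$. By \eqref{eq:involution}, the classes $g^*h$ or $g^*F$ along the three chains are
\begin{gather*}
(1;0,0),\ (2;3,0),\ (4;6,3),\ (5;6,6),\ (4;3,6),\ (2;0,3);\\
(1;0,0),\ (1;2,0),\ (1;2,0),\ (3;4,4),\ (1;0,2),\ (1;0,2);\\
(1;0,0),\ (1;2,0),\ (1;2,0),\ (5;8,4),\ (7;8,8),\ (3;2,4),\ (3;2,4),\ (3;0,4).
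\end{gather*}
Since $H\cdot(k;l,n)=kd\mu_0-l(\mu_0+u)-nr(\mu_0+v)$, this gives the table.
\end{proof}

\begin{lemma}\label{lemma:peak}
Let $\lambda_1$ and $\lambda_2$ be descending links from a marked model $Z$ which do not differ by an isomorphism. Then there is a trivial closed chain which starts with $\lambda_1$, ends with $\lambda_2^{-1}$, and in between passes only through models of smaller complexity than~$Z$.
\end{lemma}

\begin{proof}
We may interchange the two links and compose them with isomorphisms. There are three cases.

Suppose that $Z$ has type $\mathrm{D}$. The blow up of the two maximal orbits is a del Pezzo surface by Lemma~\ref{lemma:maximal}. So their total degree is at most $3$, and one of them is a $\KK$-point. Apply Lemma~\ref{lemma:cycles}. Here $u>0$ and $v>0$, so all entries after the first are negative.

Suppose that both links are elementary transformations. By Lemmas~\ref{lemma:maximal} and~\ref{lemma:elementary}(i), their centers lie in different fibers. Performing them in both orders, we get a commutative square of descending links. It is trivial by Proposition~\ref{proposition:psi}.

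Finally, suppose that $Z=X_p$ has complexity $(\mu,a)$ with $a<0$, and the links are the contraction and the elementary transformation at an orbit $P$ of degree $r$ and multiplicity $m>\mu$. Since $H\cdot E_p=\mu+2a<m$, the orbit is disjoint from $E_p$. Let $Y=\Bl_PZ$. From $0<H_Y^2=3\mu^2+4a\mu-rm^2$ we get $r<3$, that is, $K_Y^2>0$. The equality
$$
-\mu K_Y=H_Y+(m-\mu)E_P-aF
$$
shows that $-K_Y$ is positive on horizontal curves. It is positive on vertical curves by Lemma~\ref{lemma:elementary}(i). So $Y$ is a del Pezzo surface, and Lemma~\ref{lemma:cycles} applies to $S(Z)$, with $Z$ as the second model of the chain. We have $u=a<0$ and $u+v=m-\mu>0$, whence $v>0$. The entry of $Z$ is $-u>0$. The third model has smaller complexity than $Z$ by assumption, and all remaining entries are non-positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:functor}]
Let $(Z,\alpha)$ be a marked model. Write $\alpha=\iota\lambda_n\cdots\lambda_1$, where the $\lambda_i$ are descending links and $\iota$ is an isomorphism. We claim that
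$$
\Psi(Z,\alpha)=\iota\,\psi(\lambda_n)\cdots\psi(\lambda_1)\colon S(Z)\to T
$$
does not depend on the choices. We use induction on the complexity. Suppose that the claim holds for all marked models of smaller complexity than $Z$. By Lemma~\ref{lemma:no-ties}, for every link or isomorphism $\lambda\colon Z_1\rto Z_2$ between such models one has
\begin{equation}\label{eq:Psi}
\Psi(Z_1,\alpha_2\lambda)=\Psi(Z_2,\alpha_2)\,\psi(\lambda).
\end{equation}
Two decompositions of $\alpha$ whose first links differ by an isomorphism therefore give the same result. For any other two, apply \eqref{eq:Psi} along the chain of Lemma~\ref{lemma:peak}. As the chain is trivial, the results agree again. This proves the claim, and with it \eqref{eq:Psi} for all links.

Given $\chi\colon S\rto S'$, take $T=S'$ and put $\psi(\chi)=\Psi(S,\chi)$. By \eqref{eq:Psi}, for \emph{every} decomposition of $\chi$ into links and isomorphisms, $\psi(\chi)$ is the composition of the isomorphisms assigned to the factors. Assertions (i), (ii), and (iii) follow.
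\end{proof}

\appendix

\section{Identities between involutions}\label{appendix}

The first identity below is classical for smooth cubic surfaces, see \cite[Chapter~V]{Man}. Both follow from the group law on an anticanonical curve.

\begin{lemma}\label{lemma:identities}
Let $S$ be a model of type $\mathrm{D}$ of degree $d\in\{3,4\}$. Let $p$ be a fixed $\KK$-point, and let $P\not\ni p$ be an orbit of degree $d-2$ such that $Y=\Bl_{p,P}S$ is a geometrically normal del Pezzo surface. Let $\beta=\beta_{p,P}$, and let $o$ be the base point of $|-K_Y|$. The following assertions hold.
\begin{itemize}
\item[(i)] The point $o$ is a fixed $\KK$-point lying outside $E_p\cup E_P$, and $\Bl_{p,o}S$ is a del Pezzo surface.
\item[(ii)] If $d=3$, then $\beta=\gamma_P\theta$, where $\theta=\gamma_o\gamma_p$.
\item[(iii)] If $d=4$, then $\beta=\gamma_P\theta$, where $\theta\colon X_p\rto X_o$ is a transformation with $\psi(\theta)=\id$.
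\end{itemize}
\end{lemma}

\begin{proof}
Since $K_Y^2=1$, all geometric members of the pencil $|-K_Y|$ are integral curves of arithmetic genus $1$, and its base scheme is a $\KK$-point. An exceptional curve through $o$ would have anticanonical degree $1$, and so would be contained in a member of the pencil. This is impossible.

The pencil defines a fibration $\hat Y=\Bl_oY\to\PP^1$. The anticanonical class of $\Bl_{p,o}S$ is $-K_{\hat Y}+E_P$. It is positive on every horizontal curve outside $E_P$ and on every fiber, and its square is $d-2>0$. This proves~(i).

Let $C$ be the geometric generic fiber of $\hat Y\to\PP^1$. Denote the restrictions of $h$, $E_p$, $E_o$, $E_P$ to $C$ by $h$, $p$, $o$, $P$, so that $h\sim p+o+P$. Distinct smooth points of $C$ are not linearly equivalent. The involution $\beta$ preserves $C$, and so does every Geiser involution $\gamma_R$ with $R\subset\{p,o\}\cup P$. Restricting the corresponding double covers to $C$, we find for a general point $y\in C$ that
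$$
y+\beta(y)\sim2(h-p-P)\sim2o,\qquad y+\gamma_R(y)\sim h-R .
$$
For $d=3$ this gives
$$
\gamma_P\gamma_o\gamma_p(y)\sim(h-P)-(h-o)+(h-p)-y\sim2o-y\sim\beta(y),
$$
which proves~(ii).

Let $d=4$. On the cubic $X_p\subset\PP^3$, the pencil is cut out by the planes through a line $\ell$ which meets $X_p$ only at $P$ and $o$. Thus $\ell$ is disjoint from $E_p$. It meets each plane through $E_p$ at one point, and so defines a line subbundle of $\cE_p$. This subbundle is isotropic only over the images of $P$ and $o$ in $B$, where the fibers of $X_p$ are smooth by Lemma~\ref{lemma:elementary}(i). Let $w$ be a rational section which generates it at all degenerate points, and let $j$ be the transformation from Lemma~\ref{lemma:reflection}.

The plane of $C$ meets the plane of the conic through $y$ along the line joining $y$ and $w$. This line cuts out the divisor $y+j(y)$ on the conic. So $j$ preserves $C$, and $y+j(y)\sim h-2p$. Therefore
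$$
\gamma_P\gamma_{p,o}\,j(y)\sim(h-P)-(h-p-o)+(h-2p)-y\sim2o-y\sim\beta(y).
$$
Put $\theta=\gamma_{p,o}\,j$. By Lemmas~\ref{lemma:reflection} and~\ref{lemma:Geiser}, it is a transformation $X_p\rto X_o$ with $\psi(\theta)=\id$. This proves~(iii).
\end{proof}

\end{document}
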